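# A Sideways Look at New Physics: Bounding and Measuring the Long-Distance CP Asymmetry in $B\to X_s\gamma$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Standard Model, the direct CP asymmetry in inclusive $B\to X_s\gamma$ decays contains a long-distance term that has so far only been modelled. The latest estimate allows asymmetries between $-1.9\%$ and $3.3\%$. We show that the hadronic parameter in this term equals $2/(3\pi)$ times the mean transverse momentum correlated with the $b$-quark spin when a fast quark leaves the $B$ meson. At lowest order in $\alpha_s$ and $1/m_b$, this has two consequences. The parameter can be measured, without input on fragmentation, from a CP-conserving triple product in $B\to X_u\ell\bar\nu$ decays. It also obeys a positivity bound. Evaluated at leading power with the measured mean photon energy, the bound confines the Standard Model asymmetry to the range from $-0.2\%$ to $1.6\%$. Implications for $B\to X_d\gamma$ decays and for new phases in the dipole operators are discussed.

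## 1 Introduction

A CP asymmetry can reveal new weak phases only if its Standard Model value is known. The inclusive decays $B\to X_s\gamma$ were long regarded as a favourable case. Their short-distance asymmetry is about 0.5% [1–3], and Kagan and Neubert [2] showed that new contributions to the dipole operators can raise it by more than an order of magnitude. An asymmetry well above 1% therefore appeared to be a signal of New Physics.

This conclusion was later weakened. Benzke, Lee, Neubert and Paz [4,5] analysed "resolved" contributions, in which the photon is emitted by light partons away from the weak vertex. One of them, an up-quark loop exchanging a soft gluon with the meson, produces an asymmetry of order $\Lambda/m_b$ with no factor of $\alpha_s$, where $\Lambda$ is a hadronic scale. Models for the corresponding parameter $\tilde\Lambda_{17}^u$ gave $-0.6\%<A_{\rm CP}<2.8\%$ [5]. Gunawardana and Paz [6] reanalysed the soft function using its moments and obtained the wider range $-1.9\%<A_{\rm CP}<3.3\%$, which to our knowledge is the most recent. Next-to-leading order ingredients for this contribution have since become available [7], but the soft function remains an unknown input.

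In this paper we show that $\tilde\Lambda_{17}^u$ is a moment of a positive spin density matrix, which also governs ordinary heavy-to-light decays. We derive a relation, free of hadronic parameters, between the up-quark term in $A_{\rm CP}$ and the mean momentum of the fast hadrons out of the lepton plane in $B\to X_u\ell\bar\nu$. We then use positivity and existing data to reduce the allowed range of $\tilde\Lambda_{17}^u$ by almost a factor of three.

Our tools come from the study of spin asymmetries in hard scattering. The correlation we need is the heavy-quark analogue of the Boer–Mulders function [8], which arises from final-state interactions [9]. For light quarks it is known that its first moment is a quark–gluon correlator at zero gluon momentum [10], that this moment can be read as an integrated colour force [11], and that the function obeys a positivity bound [12]. Momentum-weighted asymmetries are also standard in that field [8]. Related methods have been applied to heavy-quark fragmentation [13]. Identified hadrons and energy flow in inclusive $B$ decays were studied in Refs. [14,15], for azimuthally averaged observables in which our effect drops out. What is new here is the identification with the resolved-photon parameter, the semileptonic observable, and the resulting bound.

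We work at lowest order in $\alpha_s$ and $1/m_b$, as did Refs. [5,6]. We take from the literature the resolved-photon formula (1) below and the leading-power decoupling of soft and collinear fields in heavy-to-light currents [16].

## 2 Long-distance CP violation in $B\to X_s\gamma$ decays

We consider the asymmetry with a cut $E_\gamma>E_0$ such that $m_b-2E_0$ is large compared with $\Lambda$. The result of Ref. [5] is

$$
\begin{aligned}
A_{\rm CP}&=\frac{\Gamma(\bar B\to X_s\gamma)-\Gamma(B\to X_{\bar s}\gamma)}{\Gamma(\bar B\to X_s\gamma)+\Gamma(B\to X_{\bar s}\gamma)}\\
&=A_{\rm CP}^{\rm dir}+\frac{\pi}{m_b}\left\{{\rm Im}\Big[(1+\epsilon_s)\frac{C_2}{C_7}\Big]\tilde\Lambda_{17}^c-{\rm Im}\Big[\epsilon_s\frac{C_2}{C_7}\Big]\tilde\Lambda_{17}^u+4\pi\alpha_s\,{\rm Im}\Big[\frac{C_8}{C_7}\Big]\tilde\Lambda_{78}^{\bar B}\right\}.
\end{aligned}
\tag{1}
$$

Here $A_{\rm CP}^{\rm dir}$ is the short-distance term and $\epsilon_s=V_{us}^*V_{ub}/(V_{ts}^*V_{tb})$. The coefficient $C_2$ multiplies the current–current operator (it is called $C_1$ in Ref. [5]), and $C_7$, $C_8$ multiply the dipole operators. With the inputs of Ref. [5], the Standard Model prediction is

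$$
A_{\rm CP}^{\rm SM}=\left(0.71+1.15\,\frac{\tilde\Lambda_{17}^u-\tilde\Lambda_{17}^c}{300\ {\rm MeV}}\right)\%.
\tag{2}
$$

The charm parameter is estimated to lie between $-7$ and $10$ MeV [6], and so it changes (2) by at most 0.04%. The uncertainty comes almost entirely from the up-quark parameter, for which Ref. [6] finds $|\tilde\Lambda_{17}^u|<660$ MeV.

To define this parameter, we work in the meson rest frame and set $n=(1,\mathbf e)$, with $\mathbf e$ a unit vector. Its direction is immaterial, since the meson has no spin. We use $iD^\alpha=i\partial^\alpha+gA^\alpha$ and write $\langle O\rangle=\langle\bar B|O|\bar B\rangle/2M_B$. Let $h_v$ be the static $b$-quark field and $U(r)$ the straight Wilson line from the origin to $rn$. Then [4,5]

$$
\begin{gathered}
\tilde\Lambda_{17}^u=\frac23\,h_{17}(0),\qquad h_{17}(\omega)=\int_{-\infty}^\infty\frac{dr}{2\pi}\,e^{-i\omega r}H(r),\\
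H(r)=\big\langle\bar h_v\,U^\dagger(r)\,(n\cdot\gamma)\,i\gamma^\perp_\alpha\,n_\beta\,gG^{\alpha\beta}(rn)\,U(r)\,h_v\big\rangle .
\end{gathered}
\tag{3}
$$

The function $h_{17}$ is real and even, and its integral is $2\lambda_2\approx0.24\ {\rm GeV}^2$. Formula (1) presupposes that the integral of $H(r)$ converges, and we assume the same. A finite number of moments cannot constrain a function at a single point. The range of Ref. [6] is in fact set by the assumption $|h_{17}|\le1$ GeV.

We first reduce $H(r)$ to two-component form. Between static fields $\gamma^0\gamma^i$ gives zero and $\gamma^j\gamma^i\to-\sigma^j\sigma^i$. For a transverse index $i$ this gives $(n\cdot\gamma)\,i\gamma_i\to(\boldsymbol\sigma\times\mathbf e)^i$, and hence

$$
H(r)=\big\langle h_v^\dagger\;\mathbf e\cdot\big(\boldsymbol\sigma\times\mathbf F(r)\big)\,h_v\big\rangle,\qquad
F^\alpha(r)=-g\,n_\beta\,U^\dagger(r)\,G^{\alpha\beta}(rn)\,U(r).
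\tag{4}
$$

The transverse part of $\mathbf F=-g\,U^\dagger(\mathbf E+\mathbf e\times\mathbf B)U$ is the colour Lorentz force on a quark moving along $\mathbf e$ at the speed of light. As a check of sign and normalization, rotational invariance gives $H(0)=-\frac23\langle h_v^\dagger\, g\,\boldsymbol\sigma\cdot\mathbf B\,h_v\rangle=2\lambda_2$, as required.

Now consider any decay in which the $b$ quark turns into a fast light quark moving along $\mathbf e$. The soft part of the amplitude is a matrix element of the field

$$
\psi(x)=U(\infty;x)\,h_v(x),
\tag{5}
$$

where $U(r;x)$ is the Wilson line from $x$ to $x+rn$. If the soft final state $S$ has transverse momentum $\mathbf p_{S\perp}$, the fast quark recoils with $\mathbf k=-\mathbf p_{S\perp}$. We define a matrix in the spin indices of the $b$ quark,

$$
\rho_{ab}(\mathbf k)=\frac1{2M_B}\sum_S\delta^{(2)}(\mathbf k+\mathbf p_{S\perp})\,
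\langle S|\psi_a(0)|\bar B\rangle\,\langle S|\psi_b(0)|\bar B\rangle^* ,
\tag{6}
$$

with colour summed. It is positive semidefinite, and $\int d^2k\,{\rm Tr}\,\rho=1$. Radiative corrections require a cutoff on the sum, which we take to be a restriction on the states $S$ so that positivity is preserved. The cutoff dependence, like the scale dependence of $h_{17}$, is beyond our accuracy.

The matrix $\rho$ is covariant under rotations about $\mathbf e$ and under reflections in planes containing $\mathbf e$. The reflection in the plane of $\mathbf e$ and $\mathbf k$ reverses the two components of $\boldsymbol\sigma$ lying in that plane. Only the normal component can therefore appear:

$$
\rho(\mathbf k)=\tfrac12\Big[f_0(k)+f_1(k)\,\boldsymbol\sigma\cdot(\hat{\mathbf k}\times\mathbf e)\Big],\qquad |f_1(k)|\le f_0(k),
\tag{7}
$$

where $k=|\mathbf k|$. The inequality states that the eigenvalues $\frac12(f_0\pm f_1)$ are non-negative. Up to sign and normalization, $f_1$ is the Boer–Mulders function of the static quark. Time reversal does not force it to vanish, because it turns the outgoing Wilson line into an incoming one [9]. The spin-correlated transverse momentum is

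$$
K\equiv\int d^2k\;{\rm Tr}\big[\rho(\mathbf k)\;\mathbf e\cdot(\boldsymbol\sigma\times\mathbf k)\big]=\int d^2k\;k\,f_1(k).
\tag{8}
$$

To evaluate $K$, introduce the operator $\Pi^\alpha(r)=U^\dagger(r;x)\,[i\partial^\alpha+gA^\alpha(x+rn)]\,U(r;x)$, in which the derivative acts on $x$. Using $dU/dr=ig\,n\cdot A(x+rn)\,U$, we find

$$
\frac{d\Pi^\alpha}{dr}=g\,U^\dagger\Big(n\cdot\partial A^\alpha-\partial^\alpha\, n\cdot A+ig\,[A^\alpha,n\cdot A]\Big)U=F^\alpha(r).
\tag{9}
$$

At $r=0$ we have $\Pi^\alpha=iD^\alpha$. In a covariant gauge the field at infinity can be dropped, so that $\psi^\dagger\sigma^j\, i\partial^\alpha\psi=h_v^\dagger\sigma^j\,\Pi^\alpha(\infty)\,h_v$. In other gauges a transverse link at infinity gives the same result [17].

By translation invariance, a transverse derivative $i\partial^i$ multiplies $\langle S|\psi(x)|\bar B\rangle$ by $k^i$. Summing over $S$ and integrating (9), we obtain

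$$
\int d^2k\;k^i\,{\rm Tr}[\rho\,\sigma^j]=\big\langle h_v^\dagger\sigma^j\,iD^i h_v\big\rangle+\int_0^\infty dr\,\big\langle h_v^\dagger\sigma^jF^i(r)\,h_v\big\rangle .
\tag{10}
$$

We now take the combination that appears in (8). The local term becomes a component of the expectation value of a vector operator, which vanishes in a spinless state. By (4), the second term becomes $\int_0^\infty dr\,H(r)$, which equals $\pi h_{17}(0)$ because $H$ is even. Therefore

$$
\boxed{\;\tilde\Lambda_{17}^u=\frac{2}{3\pi}\,K\;}
\tag{11}
$$

and the inequality in (7) implies

$$
|\tilde\Lambda_{17}^u|\le\frac{2}{3\pi}\,\bar k,\qquad \bar k\equiv\int d^2k\;k\,f_0(k).
\tag{12}
$$

No model of the soft function has been used. Relation (11) shows how large the earlier estimates are. The endpoints $\pm660$ MeV correspond to $|K|=3.1$ GeV, and would require the soft hadrons to recoil with a mean transverse momentum of at least that size.

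## 3 Spin–momentum correlation in $B\to X_u\ell\bar\nu$ decays

To measure $K$ one needs a decay that analyses the transverse spin of the $b$ quark. We consider $\bar B\to X_u\ell^-\bar\nu$ with a massless lepton and choose $\mathbf e$ along the total hadronic momentum $\mathbf P_X$. We integrate over $P_+=E_X-|\mathbf P_X|$ up to a cutoff $\Delta$ with $\Lambda\ll\Delta\ll m_b$.

At leading power and with tree-level matching, the weak current becomes [16]

$$
\bar u\,\gamma^\mu(1-\gamma_5)\,b\;\to\;\bar\chi\,\gamma^\mu(1-\gamma_5)\,\psi ,
\tag{13}
$$

where the collinear field $\chi$ does not interact with soft gluons and $\psi$ is the field (5). The hadronic state consists of a jet $J$ and a soft state $S$, and the amplitude is a product of $\langle J|\bar\chi|0\rangle$ and $\langle S|\psi|\bar B\rangle$. The total transverse momentum vanishes by the choice of axis, so the jet carries transverse momentum $\mathbf k$.

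The left-handed collinear field has a single independent spinor component. The sum over jet states thus has the Dirac structure of one massless quark. After integration over the jet mass, it equals the free-quark expression up to $O(\alpha_s)$. The dependence of the Dirac structure and of the phase space on $\mathbf k$ is power suppressed. What remains is the free decay of a quark with spin density matrix $\rho(\mathbf k)$.

For a $b$ quark at rest with polarization vector $\mathbf s$, the squared $V-A$ amplitude is proportional to $(p_u\cdot p_\ell)\,E_{\bar\nu}\,(1+\mathbf s\cdot\hat{\mathbf p}_{\bar\nu})$. The antineutrino direction is therefore a perfect spin analyser. We set $x=2E_{\bar\nu}/m_b$ and $y=2E_X/m_b$, with $x,y\le1$ and $x+y\ge1$. Since $p_u\cdot p_\ell=m_b^2(1-x)/2$, the normalized distribution is

$$
\begin{aligned}
\frac1\Gamma\frac{d\Gamma}{dx\,dy\,d^2k}
&=12\,x(1-x)\,{\rm Tr}\big[\rho(\mathbf k)\,(1+\boldsymbol\sigma\cdot\hat{\mathbf p}_{\bar\nu})\big]\\
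&=12\,x(1-x)\,\big[f_0(k)+f_1(k)\,\sin\theta\;\hat{\mathbf k}\cdot\mathbf N\big].
\end{aligned}
\tag{14}
$$

Here $\theta$ is the angle between $\mathbf e$ and the antineutrino. The normal $\mathbf N$ to the lepton plane is the unit vector along $\mathbf e\times\mathbf p_{\bar\nu}=\mathbf p_\ell\times\mathbf e$. Under CP all three momenta in the triple product are reversed, so $\mathbf N$ must be given the opposite sign for decays to $\ell^+$. With this convention the effect is the same for $B$ and $\bar B$. It is due to strong phases and requires no CP violation.

Let $k_N$ be the event average of $\mathbf k\cdot\mathbf N$. The azimuthal average of $(\hat{\mathbf k}\cdot\mathbf N)^2$ is $\frac12$, so at fixed $x$ and $y$

$$
k_N(x,y)=\frac K2\,\sin\theta,\qquad \sin\theta=\frac{2\sqrt{(x+y-1)(1-x)(1-y)}}{xy}.
\tag{15}
$$

The second relation follows from $2p_u\cdot p_{\bar\nu}=m_b^2(x+y-1)=\frac12m_b^2\,xy\,(1-\cos\theta)$. With $u=1-x$, the integrals over the antineutrino energy are

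$$
\begin{aligned}
\int_{1-y}^1dx\,12x(1-x)&=2y^2(3-2y),\\
\int_{1-y}^1dx\,12x(1-x)\sin\theta&=\frac{24\sqrt{1-y}}{y}\int_0^ydu\,u^{3/2}\sqrt{y-u}=\frac{3\pi}2\,y^2\sqrt{1-y}.
\end{aligned}
\tag{16}
$$

Using $\int_0^1dy\,y^2\sqrt{1-y}=16/105$, we find at fixed hadronic energy and for the full sample

$$
k_N(y)=\frac{3\pi}{8}\,\frac{\sqrt{1-y}}{3-2y}\,K,\qquad
k_N=\frac{4\pi}{35}\,K=\frac{6\pi^2}{35}\,\tilde\Lambda_{17}^u .
\tag{17}
$$

It remains to express $k_N$ through observed hadrons, without assigning each of them to $J$ or $S$. For a hadron $a$, let $z_a=\bar n\cdot p_a/\bar n\cdot P_X$, with $\bar n=(1,-\mathbf e)$. A transverse boost that leaves $\bar n$ invariant removes the total transverse momentum of the jet. For a hadron in the jet it gives

$$
\mathbf p_{a\perp}=z_a\,\mathbf k+\mathbf p'_{a\perp},
\tag{18}
$$

where $\mathbf p'_{a\perp}$ is measured relative to the jet direction. By the decoupling in (13), the distribution of $z_a$ and $\mathbf p'_{a\perp}$ is independent of the soft state once the jet mass has been integrated over. It is also azimuthally symmetric, because a rotation about the jet axis changes the one-component field $\chi$ only by a phase. Hence $\mathbf p'_{a\perp}$ averages to zero at fixed $z_a$.

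Soft hadrons have $z_a\to0$ in the heavy-quark limit and can be removed by a weight $w(z)$ that vanishes at $z=0$, such as $w(z)=z$. Weighting (18) and summing over all hadrons in all events gives

$$
k_N=\frac{\sum_{\rm events}\sum_a w(z_a)\;\mathbf p_a\cdot\mathbf N}{\sum_{\rm events}\sum_a w(z_a)\,z_a}.
\tag{19}
$$

The fragmentation functions cancel in this ratio. The sums may also be restricted to one species, for instance charged pions.

Combining (1), (11) and (17), we obtain for the up-quark term of the CP asymmetry

$$
\boxed{\;A_{\rm CP}^{u}=-\frac{35}{6\pi}\,{\rm Im}\Big[\epsilon_s\frac{C_2}{C_7}\Big]\,\frac{k_N}{m_b}\;}
\tag{20}
$$

The long-distance term, including its sign, is thus fixed by a tree-level observable. Table 1 gives the coefficients that follow from (2) and (16) when a cut $y>y_0$ is used to select energetic jets.

**Table 1.** Sensitivity of the semileptonic observable to a cut on the hadronic energy.

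| $y_0$ | Fraction of rate | $k_N/K$ | $A_{\rm CP}^{u,\rm SM}$ for $k_N=100$ MeV |
|---|---|---|---|
| 0 | 1.00 | 0.359 | 0.23% |
| 0.50 | 0.81 | 0.347 | 0.23% |
| 0.75 | 0.47 | 0.302 | 0.27% |

The statistical requirements are modest. For a spread of 1 GeV per event, 2500 signal events would give $k_N$ to 20 MeV, and hence $A_{\rm CP}^u$ to 0.05%. The charm background may have its own triple-product correlation and would have to be subtracted.

The more serious limitation is theoretical. Real $X_u$ states contain few hadrons, so power corrections to (19) may be substantial. They can be tested with the same data, since the leading-power result makes three predictions. The value of $k_N$ is independent of the weight and of the hadron species. Its energy dependence is given by (17). Finally, it is the same for charged and neutral mesons, because $\psi$ is an isosinglet.

## 4 CP asymmetry in the Standard Model and beyond

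We know of no measurement of $k_N$, but the bound (12) can already be applied. In $B\to X_s\gamma$ the photon and quark helicities select a $b$ quark polarized along the decay axis. The argument leading to (14) then gives a distribution ${\rm Tr}[\rho\,(1\pm\boldsymbol\sigma\cdot\mathbf e)]=f_0(k)$. At leading power, $\bar k$ is therefore the mean transverse momentum of the soft hadrons relative to the photon axis.

This momentum is limited by kinematics, wherever the boundary between soft and collinear hadrons is drawn. Divide the hadrons into any two sets $S$ and $J$, with transverse momenta $\mp\mathbf k$. Each set has non-negative invariant mass squared, so $(n\cdot p)(\bar n\cdot p)\ge k^2$ holds for both. The Cauchy–Schwarz inequality gives

$$
M_X^2=(n\cdot p_S+n\cdot p_J)(\bar n\cdot p_S+\bar n\cdot p_J)\ge4k^2 .
\tag{21}
$$

In the radiative decay $M_X^2=M_B(M_B-2E_\gamma)$. Averaging over events and using the concavity of the square root, we obtain

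$$
|\tilde\Lambda_{17}^u|\le\frac1{3\pi}\sqrt{M_B\big(M_B-2\langle E_\gamma\rangle\big)} .
\tag{22}
$$

Table 2 evaluates this bound with the mean photon energies measured by BaBar [18]. We add the experimental errors in quadrature and lower $\langle E_\gamma\rangle$ by two standard deviations.

**Table 2.** Leading-power upper bounds from the photon spectrum.

| $E_0$ [GeV] | $\langle E_\gamma\rangle$ [GeV] | $\langle M_X^2\rangle$ [GeV$^2$] | Bound on $\lvert K\rvert$ [GeV] | Bound on $\lvert\tilde\Lambda_{17}^u\rvert$ [MeV] |
|---|---|---|---|---|
| 1.8 | $2.267\pm0.037$ | $3.94\pm0.39$ | 1.09 | 231 |
| 1.9 | $2.304\pm0.022$ | $3.55\pm0.24$ | 1.00 | 213 |
| 2.0 | $2.342\pm0.014$ | $3.14\pm0.15$ | 0.93 | 197 |

The dependence on the cut is mild. Inserting the weakest bound in (2), together with the range of $\tilde\Lambda_{17}^c$ quoted above, gives

$$
\boxed{\;-0.2\%<A_{\rm CP}^{\rm SM}<1.6\%\;}
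\tag{23}
$$

This interval is narrower than that of Ref. [6] by a factor of 2.8, and it lies inside that of Ref. [5]. It is compatible with the experimental average of $(1.5\pm1.1)\%$ quoted in Ref. [6]. As in those papers, the short-distance term is held at 0.71%. Its own uncertainty, a few tenths of a percent [3,5], should be added.

The status of (22) differs from that of (12). Inequality (12) is a property of the density matrix, and (21) is exact kinematics. They are linked by the statement that $f_0$ describes the soft hadrons at the physical value of $m_b$, which holds only up to corrections that we have not computed. Since $M_X\sim\sqrt{m_b\Lambda}$, the bound (22) would lose its content for $m_b\to\infty$. It is a leading-power constraint and not an exact inequality of QCD.

There is nevertheless considerable margin. Saturating (22) requires full transverse polarization, and every event would have to consist of two massless systems emitted at right angles to the axis in the $X_s$ rest frame. If corrections relaxed the bound by 50%, the interval would become $-0.7\%$ to $2.1\%$, still narrower than both earlier ranges. Reaching the endpoints of Ref. [6] requires a violation by a factor of almost three. The soft transverse momenta would then exceed the hard-collinear scale $\sqrt{m_b\Lambda}$, contrary to the power counting from which (1) itself was derived.

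Relation (11) also opens a route to lattice QCD, where the light-quark analogue of $K/2$ has been computed with staple-shaped Wilson lines [19]. For the isovector combination in the nucleon its magnitude was found to be 0.10–0.17 GeV. A similar value in the $B$ meson would give $|A_{\rm CP}^u|\approx0.2$–$0.3\%$. This comparison is only an illustration and is not used in (23).

In $B\to X_d\gamma$ decays, the Standard Model asymmetry at this order is obtained by multiplying by ${\rm Im}\,\epsilon_d/{\rm Im}\,\epsilon_s\approx-22$, where $\epsilon_d$ is the corresponding ratio of CKM elements [5]. The range (23) then becomes $-36\%$ to $5\%$, compared with $-62\%$ to $14\%$ in Ref. [5].

Our results continue to hold when New Physics modifies the dipole coefficients, provided the electromagnetic dipole still dominates the radiative rate. The parameter $K$ is a property of QCD, the semileptonic decay is unaffected, and (22) uses only the shape of the photon spectrum. Write $C_{7,8}=C_{7,8}^{\rm SM}\,r_{7,8}\,e^{i\theta_{7,8}}$. Inserting (11) in the numerical formula of Ref. [5], averaging over charged and neutral mesons, and omitting terms with coefficients below 0.2, we find

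$$
\begin{aligned}
A_{\rm CP}\,[\%]\approx{}&\Big(10.1+2.1\,\frac{\tilde\Lambda_{17}^c}{10\ {\rm MeV}}\Big)\frac{\sin\theta_7}{r_7}
+\Big(6.3-2.0\,\frac{\tilde\Lambda_{78}}{100\ {\rm MeV}}\Big)\frac{r_8}{r_7}\sin(\theta_7-\theta_8)\\
&+\Big(0.74+0.89\,\frac{K}{\rm GeV}\Big)\frac{\sin(\gamma+\theta_7)}{r_7}.
\end{aligned}
\tag{24}
$$

Here $\gamma$ is the CKM angle, and $\tilde\Lambda_{78}$ is estimated to lie between 17 and 190 MeV [5]. The first two terms vanish without new phases. Their hadronic uncertainties affect the size of a signal but cannot fake one. Only the last term can do so, and this is the term that we have constrained.

As an example, take $r_7=r_8=1$, $\theta_8=0$ and small $\theta_7$. Within the quoted parameter ranges, the first two terms give at least $11\%\times|\theta_7|$ in magnitude. The phase needed to shift the asymmetry by half the width of the Standard Model interval falls from about 0.23 with the range of Ref. [6] to about 0.08 with (23).

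## 5 Conclusions

We have shown that the parameter responsible for nearly all of the hadronic uncertainty of the Standard Model CP asymmetry in $B\to X_s\gamma$ decays is the mean spin-correlated transverse momentum of a fast quark leaving the $B$ meson. At lowest order in $\alpha_s$ and $1/m_b$, it can be measured through the out-of-plane momentum of energetic hadrons in $B\to X_u\ell\bar\nu$ decays. The relation (20) between the two observables contains no shape function or fragmentation function.

Positivity bounds the same parameter by the mean transverse recoil of the soft hadrons. Applied at leading power to the measured photon spectrum, this gives $|\tilde\Lambda_{17}^u|\lesssim230$ MeV and a Standard Model asymmetry between $-0.2\%$ and $1.6\%$. At this accuracy an asymmetry of $-1\%$ or $+2.5\%$, both allowed by the most recent earlier estimate, would point to New Physics.

We have not computed radiative or power corrections to the semileptonic relation or to the bound, and the parameters $\tilde\Lambda_{17}^c$ and $\tilde\Lambda_{78}$ are still taken from models. A one-loop calculation of (19), combined with the results of Ref. [7], is the natural next step. On the experimental side, $k_N$ could be studied in samples of $B\to X_u\ell\bar\nu$ decays with a fully reconstructed second $B$ meson, of the kind collected to determine $|V_{ub}|$.
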